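\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[headings]{fullpage}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ev}{ev}

\title{Resolvents of minimal pencils on K3 curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

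\begin{document}

\begin{abstract}
A cover of $\PP^1$ of degree $k$ determines, through its Galois closure, a vector bundle on $\PP^1$ for each partition of $k$. We compute this bundle for every rectangular partition when the cover is a pencil of minimal degree on a curve of genus $2k-2$ on a very general K3 surface. Its summands are indexed by standard Young tableaux, and their degrees are given by descent numbers. In genus $10$ we prove a converse: a cover of degree $6$ lies over the K3 divisor if and only if its twin under the outer automorphism of $\fS_6$ has unbalanced scrollar invariants. The proofs combine the Knizhnik--Zamolodchikov equation on cuspidal rational curves with a Chern class formula valid for all representations of the symmetric group.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:C\to\PP^1$ be a cover of degree $k$ by a smooth complex curve of genus $g$. When $f$ is general, Jensen and Ranganathan determined the dimensions of the varieties $W^r_d(C)$~\cite{JR}. Their formula was later explained by the splitting types of the bundles $f_*L$~\cite{CPJ,Lar,LLV}. Some special curves, however, have no unexpected linear series. By Lazarsfeld's theorem~\cite{Laz}, this is the case for hyperplane sections of a very general K3 surface. When $g=2k-2$, these curves have gonality $k$, as does the general curve.

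We study finer splitting types, introduced by Castryck, Vermeulen, and Zhao~\cite{CVZ}. Let $\mu$ be a partition of $k$, and $V_\mu$ the corresponding irreducible representation of $\fS_k$. If $f$ is simply branched, with Galois closure $\widetilde f:\widetilde C\to\PP^1$, its \emph{resolvent bundle} is
\[
E_\mu(f)=(\widetilde f_*\cO_{\widetilde C}\otimes V_\mu)^{\fS_k}.
\]
The definition extends to all covers, see Section~\ref{Sec:Res}. Recall that a \emph{descent} of a standard Young tableau $T$ is an entry $i$ such that $i+1$ lies in a lower row. We write $\des(T)$ for the number of descents.

\begin{maintheorem}\label{thm:A}
Let $\mu$ be the rectangle with $r\geq2$ rows and $s\geq 2$ columns, and let $k=rs$. Let $(S,H)$ be a very general primitively polarized K3 surface of genus $2k-2$. Then for every smooth curve $C\in|H|$ and every cover $f:C\to\PP^1$ of degree $k$,
\[
E_\mu(f)\cong\bigoplus_T\cO_{\PP^1}\bigl(-\des(T)-(r-1)(s+1)\bigr),
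\]
where $T$ runs over the standard Young tableaux of shape $\mu$.
\end{maintheorem}

These bundles are far from balanced when $k$ is large: the extreme summands differ in degree by $(r-1)(s-1)$. By contrast, the Petri theorem of~\cite{Laz} gives $f_*\cO_C/\cO\cong\cO(-3)^{\oplus(k-1)}$ for general $C\in|H|$.

When $k=6$, this behavior characterizes K3 curves. Let $\cK\subset\cM_{10}$ be the closure of the locus of hyperplane sections of primitively polarized K3 surfaces.

\begin{maintheorem}\label{thm:B}
Let $f:C\to\PP^1$ be any cover of degree $6$ by a smooth curve of genus $10$. The following are equivalent.
\begin{enumerate}
\item The point $[C]$ does not lie in $\cK$.
\item $E_{(3,3)}(f)\cong\cO(-6)^{\oplus5}$.
\item $E_{(2,2,2)}(f)\cong\cO(-9)^{\oplus5}$.
\end{enumerate}
\end{maintheorem}

If $f$ is simply branched, composing its monodromy with an outer automorphism of $\fS_6$ gives a twin cover $f':C'\to\PP^1$ of genus $40$, and $E_{(2,2,2)}(f)=f'_*\cO_{C'}/\cO$. Thus $[C]$ lies in $\cK$ exactly when the twin has unbalanced scrollar invariants. In particular, the answer does not depend on which of the pencils on $C$, in general $42$ in number, is used.

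\subsection{Context and motivation}
The bundles $E_\mu$ include the syzygy bundles of the relative canonical embedding~\cite{CVZ}. Bujokas and Patel studied the generic splitting of the syzygy bundles~\cite{BP}, and Deopurkar and Patel computed the classes of the divisors along which it jumps~\cite{DP}. Proposition~\ref{prop:class} extends that computation to all representations.

Invariants that distinguish K3 curves from general ones matter for the birational geometry of $\overline\cM_g$. Farkas and Popa showed that every effective divisor of slope less than $6+\frac{12}{g+1}$ contains the K3 locus~\cite{FP}. Such divisors underlie the proofs that $\overline\cM_g$ is of general type in genus $22$ and $23$~\cite{FJP}, and in genus $19$ and $20$~\cite{Far}. They are built from quadrics containing the curve or from bundles of rank two. The first example was $\cK$. It is the degeneracy locus of the Wahl map~\cite{CU}, and further descriptions appear in~\cite{FP}. Theorem~\ref{thm:B} describes it using only the branch points and monodromy of one pencil.

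Our results stop short of a converse in higher genus. For $k>6$ we do not determine $E_\mu(f)$ for a general curve, and we do not prove that it differs from the bundle in Theorem~\ref{thm:A}. In particular, we obtain no new bound on the slope of $\overline\cM_g$.

\subsection{Approach and techniques}
Descent numbers arise naturally for covers of genus $0$. A simply branched rational function of degree $k$ has $2k-2$ ramification points. Pinching each to a cusp gives a curve of arithmetic genus $2k-2$, as in the work of Eisenbud and Harris~\cite{EH}. For rectangles, we show that this operation only twists the resolvent bundle. The isomorphism is a fundamental solution of the Knizhnik--Zamolodchikov equation. This use of the equation is adapted from the theory of quasi-invariants, due to Felder and Veselov~\cite{FV} and Berest and Chalykh~\cite{BC}.

Cuspidal rational curves are limits of K3 curves, so semicontinuity bounds the splitting type from one side. To obtain equality we use the projective space of sections of the Lazarsfeld--Mukai bundle, as in Voisin's work~\cite{Voi}. Every minimal pencil is a line in this space, and the resolvent bundles are restrictions of a single sheaf. A Chern class computation forces this sheaf to split.

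\section{Resolvent bundles}\label{Sec:Res}

\subsection{The $\fS_k$-closure}
Let $f:X\to Y$ be finite and flat of degree $k$, with curvilinear fibers. Locally on $Y$ we may write $f_*\cO_X=\cO_Y[u]/(F)$ with $F$ monic. Form the quotient of $\cO_Y[u_1,\ldots,u_k]$ by the relations $F(u)=\prod(u-u_i)$. This algebra is free of rank $k!$ and commutes with base change. It does not depend on the generator $u$, since it is the $\fS_k$-closure of Bhargava and Satriano~\cite{BS}. We obtain $\widetilde f:\widetilde X\to Y$, whose points are the orderings of the fibers of $f$, counted with multiplicity.

For a representation $V$ of $\fS_k$, set $E_V(f)=(\widetilde f_*\cO_{\widetilde X}\otimes V)^{\fS_k}$. This is a vector bundle of rank $\dim V$, and it commutes with base change.

The trivial, sign, and permutation representations give $\cO_Y$, $\det f_*\cO_X$, and $f_*\cO_X$. Let $E_{\mathrm{pairs}}$ correspond to the action on ordered pairs of distinct letters. It is the quotient of $f_*\cO_X\otimes f_*\cO_X$ by the ideal generated by the divided difference $(F(u_1)-F(u_2))/(u_1-u_2)$. This ideal is the annihilator of the ideal of the diagonal, so there is an exact sequence
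\begin{equation}\label{eq:pairs}
0\to f_*\omega_f^{-1}\to f_*\cO_X\otimes f_*\cO_X\to E_{\mathrm{pairs}}\to0 .
\end{equation}

\subsection{Covers of genus zero}
On any projective space, write $\cD_\mu=\bigoplus_T\cO(-\des(T))$, where $T$ runs over the standard Young tableaux of shape $\mu$.

\begin{lemma}\label{lem:zero}
The resolvent bundle of the universal divisor over $\PP^k=|\cO_{\PP^1}(k)|$ is $\cD_\mu$. In particular, $E_\mu(f)\cong\cD_\mu$ for every $f:\PP^1\to\PP^1$ of degree $k$.
\end{lemma}

\begin{proof}
The $\fS_k$-closure is $(\PP^1)^k\to\PP^k$, and $\cO(d)$ pulls back to $\cO(d)^{\boxtimes k}$. By the K\"unneth formula, no twist of the resolvent bundle has intermediate cohomology. The bundle therefore splits, by Horrocks' criterion. For $d\geq0$, the space of sections of its twist by $\cO(d)$ is the Schur module $\mathbb S_\mu H^0(\cO_{\PP^1}(d))$. This has dimension $\sum_T\binom{d-\des(T)+k}{k}$ by~\cite[Proposition 7.19.12]{Sta}, which determines the summands. Finally, $f$ is the restriction of the universal divisor to a line.
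\end{proof}

\subsection{Rectangles}
From now on, $\mu$ is the rectangle with $r\geq 2$ rows and $s\geq 2$ columns, and
\[
c=(r-1)(s+1),\qquad c'=(r+1)(s-1).
\]
Let $\tau_{ij}$ be the transposition of $i$ and $j$. Since $\mu$ has only one removable box, the Jucys--Murphy element $\sum_{j<k}\tau_{jk}$ acts on $V_\mu$ by the content $s-r$ of that box. Conjugating, we find that on $V_\mu$
\begin{equation}\label{eq:JM}
\sum_{j\neq i}(1-\tau_{ij})=c\qquad\text{for every }i .
\end{equation}

\section{Cuspidal curves and the Knizhnik--Zamolodchikov equation}

Let $V=V_\mu$. On the space $N\subset\CC^k$ of points with distinct coordinates, consider the $\operatorname{End}(V)$-valued form
\[
A=\sum_{i<j}(1-\tau_{ij})\,d\log(y_i-y_j).
\]
The following fact goes back to Opdam~\cite{Opd}; see also~\cite{FV}. We recall the argument.

\begin{lemma}\label{lem:KZ}
There is a holomorphic map $\Psi:N\to\mathrm{GL}(V)$ such that $d\Psi=\Psi A$ and $\Psi(\sigma y)=\sigma\Psi(y)\sigma^{-1}$ for all $\sigma\in\fS_k$.
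\end{lemma}

\begin{proof}
For $\alpha\in\CC$, the connection $d+\alpha A$ on $V\otimes\cO_N$ is flat and equivariant. It therefore defines a representation of the braid group $\pi_1(N/\fS_k)$, holomorphic in $\alpha$. Put $q=e^{-2\pi i\alpha}$. For small $\alpha$, the standard generators act semisimply with eigenvalues $1$ and $-q$. The representation is then the module over the Hecke algebra that deforms $V$, whose character values are Laurent polynomials in $q$. By analytic continuation, the Hecke relations and the character formulas hold for all $\alpha$. At $\alpha=1$ we have $q=1$, so the representation factors through $\fS_k$ and is isomorphic to $V$. An equivariant isomorphism from $d+A$ to $d$ is the required map $\Psi$.
\end{proof}

\begin{proposition}\label{prop:cusp}
Let $f:\PP^1\to\PP^1$ be simply branched of degree $k$. Let $Y$ be the curve obtained by making an ordinary cusp at each of the $2k-2$ ramification points, and let $f_Y:Y\to\PP^1$ be the induced cover. Then $E_\mu(f_Y)\cong\cD_\mu(-c)$.
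\end{proposition}

\begin{proof}
Choose a coordinate $y$ on the source such that $z_\infty=f(\infty)$ is not a branch point. Away from $z_\infty$ and the branch points, an ordered fiber is a point of $N$. There, sections of either $E_\mu(f)$ or $E_\mu(f_Y)$ are equivariant $V$-valued functions of the ordered fiber, so multiplication by $\Psi$ is an isomorphism between them. We show that it extends to an isomorphism
\[
E_\mu(f)(-c\,z_\infty)\cong E_\mu(f_Y).
\]
The result then follows from Lemma~\ref{lem:zero}.

Near $z_\infty$, one coordinate $y_i$ has a simple pole. Put $w=1/y_i$. By~\eqref{eq:JM}, the form $A+c\,dw/w$ is holomorphic. Hence $w^c\Psi$ is holomorphic and invertible, as required.

Over a branch point, choose a point of the Galois closure, with stabilizer generated by a transposition $\tau$. Choose a local coordinate $t$ on which $\tau$ acts by $-1$. Sections of $E_\mu(f)$ are the holomorphic functions $v$ with $v(-t)=\tau v(t)$. Sections of $E_\mu(f_Y)$ are those for which the odd function $(1-\tau)v$ vanishes to order at least $3$. They form a subsheaf of colength $a=\operatorname{rank}(1-\tau)$.

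The residue of $A$ at $t=0$ is $1-\tau$, with eigenvalues $0$ and $2$. Since $\Psi$ is single valued, it is holomorphic at $t=0$. Write $\Phi=(1-\tau)\Psi=\Phi_0+\Phi_1t+\cdots$. Then
\[
d\Phi=\Phi A\qquad\text{and}\qquad\Phi(-t)=-\Phi(t)\tau .
\]
The first equation gives $\Phi_0=\Phi_0\tau$ and the second gives $\Phi_0=-\Phi_0\tau$, so $\Phi_0=0$. The first now gives $\Phi_1=\Phi_1(1-\tau)$, so $\Phi_1=0$. Thus $\Psi$ maps $E_\mu(f)$ into $E_\mu(f_Y)$. Since $d\log\det\Psi=\operatorname{tr}A$, the determinant vanishes to order $a$ in the coordinate $t^2$ of the base. The image has colength $a$ in $E_\mu(f)$, so it equals $E_\mu(f_Y)$.
\end{proof}

\section{Chern classes of resolvent bundles}\label{Sec:Chern}

Let $p:P\to M$ be a smooth family of rational curves over a smooth variety. Let $f:\cC\to P$ be finite of degree $k\geq4$, with $\cC$ smooth, and suppose that $\pi=p\circ f$ has fibers of arithmetic genus $g$. \emph{We assume that every fiber of $f$ is curvilinear and has at least $k-2$ distinct points.}

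We use rational coefficients. Put $h=-\frac12c_1(\omega_p)$, so that $p_*h=1$ and $p_*h^2=0$. With $L=f^*h$ and $\omega=c_1(\omega_\pi)$, define
\[
\lambda=c_1(R\pi_*\cO_\cC),\qquad\kappa=\pi_*\omega^2,\qquad\delta=12\lambda-\kappa,\qquad\xi=\pi_*(L\omega).
\]
Let $b=2g+2k-2$. The branch divisor $B=f_*(\omega+2L)$ satisfies $p_*(Bh)=\xi$. Hence $B=bh+p^*\xi$ and $p_*B^2=2b\xi$.

\begin{lemma}\label{lem:linear}
The class of $E_V(f)$ in $K_0(P)_\QQ$ depends only on the values of the character $\chi_V$ at $1$, $(12)$, $(12)(34)$, and $(123)$, and it depends on them linearly.
\end{lemma}

\begin{proof}
This is an instance of localization in equivariant $K$-theory. By our assumption, only elements of these four classes have fixed points on $\widetilde\cC$. Let $W$ be a virtual representation whose character vanishes on them. It suffices to show that $W$ annihilates the rational Grothendieck group of equivariant coherent sheaves on $\widetilde\cC$.

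At the generic point of a subvariety, an equivariant sheaf on its reduced orbit gives a semilinear representation of the stabilizer. By Galois descent, this is determined up to isomorphism by its restriction to the inertia group, on which $\chi_W$ vanishes. Multiplication by $W$ therefore lowers the filtration by dimension of support, so it is nilpotent. The rational representation ring is a product of fields, so multiplication by $W$ is zero.
\end{proof}

For a representation $V$ of dimension $n$, define
\[
\Theta_V=p_*\Bigl(\frac{c_1(E_V)^2}{2n}-\ch_2(E_V)\Bigr).
\]
Put $x_2=n-\chi_V((12))$, $x_{22}=n-\chi_V((12)(34))$, and $x_3=n-\chi_V((123))$.

\begin{proposition}\label{prop:class}
We have $c_1(E_V)=-\frac14x_2B$ and
\[
\Theta_V=\frac{x_3}{3}(8\lambda-\delta+2\xi)+\frac{x_{22}}{16}\bigl((b-10)\xi-36\lambda+4\delta\bigr)-\frac{x_2(2n-x_2)}{16n}\,b\xi .
\]
\end{proposition}

\begin{proof}
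For a divisor $D$ on $\cC$, Grothendieck--Riemann--Roch gives $c_1(f_*\cO(D))=f_*D-\frac12B$ and
\[
p_*\ch_2\bigl(f_*\cO(D)\bigr)=\lambda+\tfrac12\pi_*\bigl((D-L)(D-L-\omega)\bigr).
\]
The latter equals $\lambda+\frac12\xi$ for $\cO_\cC$ and $\lambda+\kappa+\frac92\xi$ for $\omega_f^{-1}$. Using~\eqref{eq:pairs}, we obtain the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
V&(x_2,x_{22},x_3)&c_1&p_*\ch_2\\\hline
\text{sign}&(2,0,0)&-\frac12B&\frac14b\xi\\
\text{permutation}&(2,4,3)&-\frac12B&\lambda+\frac12\xi\\
(2k-1)\cdot\text{permutation}-\text{pairs}&(4,16,9)&-B&\kappa+4\xi-\frac12b\xi
\end{array}
\]
By Lemma~\ref{lem:linear}, both $c_1$ and $p_*\ch_2$ are linear in $(x_2,x_{22},x_3)$. The three vectors in the table are independent, so $c_1(E_V)=-\frac14x_2B$ and
\[
p_*\ch_2(E_V)=\frac{x_2}{8}b\xi+\frac{x_{22}}{16}\bigl(4\kappa-12\lambda-(b-10)\xi\bigr)+\frac{x_3}{3}(4\lambda-\kappa-2\xi).
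\]
The formula for $\Theta_V$ follows.
\end{proof}

\begin{corollary}\label{cor:rect}
For $V=V_\mu$ we have $c_1(E_\mu)=-\frac{nc}{4(k-1)}B$ and
\[
\Theta_\mu=\frac{ncc'}{24(k-1)(k-2)(k-3)}\Bigl[(10k+24)\lambda-2k\delta+\Bigl(k+6-\frac{6g}{k-1}\Bigr)\xi\Bigr].
\]
\end{corollary}

\begin{proof}
The element $J=\sum_{j<k}\tau_{jk}$ acts by $s-r$, and $(k-1)^2-(s-r)^2=cc'$. Taking the traces of $J$, $J^2$, and $J\tau_{12}$ gives
\[
x_2=\frac{nc}{k-1},\qquad x_3=\frac{ncc'}{(k-1)(k-2)},\qquad x_{22}=\frac{ncc'(k-4)}{(k-1)(k-2)(k-3)} .
\]
Substitute these into Proposition~\ref{prop:class}, using $c+c'=2k-2$.
\end{proof}

\section{Extended example: Sextic covers of genus $10$}

In this section $V=V_{(3,3)}$. We view $V$ as the dual of the space of $\mathrm{SL}_2$-invariant multilinear forms on $(\CC^2)^6$. The five tableaux have $1,2,2,2,3$ descents.

Let $x=(x_1,\ldots,x_6)$ consist of distinct complex numbers. The fiber at $x$ of the bundle in Lemma~\ref{lem:zero} is $V$. Let $F^d(x)\subset V$ be the subspace spanned by the summands $\cO(-e)$ with $e\leq d$. It is the image of the irreducible $\mathrm{GL}_{d+1}$-module $\mathbb S_{(3,3)}H^0(\cO_{\PP^1}(d))$. It is therefore spanned by the evaluations at the tuples $(Q(x_a),R(x_a))_{a}$, where $Q$ and $R$ are polynomials of degree at most $d$.

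In particular, $F^1(x)$ is spanned by the evaluation $\ev_x$ at $(1,x_a)_a$. The hyperplane $F^2(x)$ is the kernel of the invariant
\[
\eta_x\bigl((u_a,v_a)_a\bigr)=\det\bigl(u_a,\ x_au_a,\ x_a^2u_a,\ v_a,\ x_av_a,\ x_a^2v_a\bigr)_{a=1,\ldots,6}.
\]
Indeed, for $d=2$ the relation $R(x_a)u_a=Q(x_a)v_a$ makes the columns dependent. Moreover $\eta_x\neq0$: if we put $G(x,y)=\eta_x(\ev_y)$, then $G(x,y)$ is a Vandermonde determinant when $y_a=x_a^3$.

\begin{proposition}\label{prop:example}
A general cover of degree $6$ and genus $10$ has $E_{(3,3)}\cong\cO(-6)^{\oplus5}$ and $E_{(2,2,2)}\cong\cO(-9)^{\oplus5}$.
\end{proposition}

\begin{proof}
Choose tuples $x^1,x^2,x^3$ as above, rational functions $f_i$ of degree $6$ with simple poles at the entries of $x^i$, and disjoint closed discs with centers $z_1,z_2,z_3\in\CC$. For small $\epsilon\neq0$, take the cover $z=z_i+\epsilon f_i(y)$ over the $i^{\mathrm{th}}$ disc, and six disjoint sheets over the complement of the discs. Glue them using the labels of the poles. The result is a smooth connected cover with branch divisor of degree $30$, hence of genus $10$.

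Let $w$ be the coordinate on the target of $f_i$, and put $(d_1,\ldots,d_5)=(1,2,2,2,3)$. Over the affine line, $E_V(f_i)$ has a basis $v_1,\ldots,v_5$ with $v_j=w^{d_j}(e_j+O(1/w))$ at infinity. Here the $e_j$ form a basis of $V$ adapted to $F^\bullet(x^i)$. Substitute $w=(z-z_i)/\epsilon$. As $\epsilon\to0$, the functions $\epsilon^{d_j}v_j$ converge to $(z-z_i)^{d_j}e_j$ near the boundary of the disc.

The bundles $E_V(6)$ therefore specialize to a bundle $E_0$ of degree $0$, described as follows. Its sections are the $V$-valued functions $v$ that have at worst a simple pole at each $z_i$, with residue in $\CC\ev_{x^i}$, and for which $\eta_{x^i}(v)$ vanishes at $z_i$. Since triviality is an open condition, it suffices to show that no nonzero section of $E_0$ vanishes at infinity.

Such a section has the form $\sum_j a_j\ev_{x^j}/(z-z_j)$. Writing $G_{ij}=G(x^i,x^j)$, the conditions on it are $\sum_{j\neq i}a_jG_{ij}/(z_i-z_j)=0$ for $i=1,2,3$. This system has determinant
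\[
\frac{G_{12}G_{23}G_{31}-G_{21}G_{32}G_{13}}{(z_1-z_2)(z_2-z_3)(z_3-z_1)} .
\]
Take $x^1$ general, and let the entries of $x^2$ be the squares of those of $x^1$. Then $G_{12}=0$, while $G_{21}$ is a Vandermonde determinant up to sign. Neither $G_{32}$ nor $G_{13}$ vanishes identically in $x^3$, as we see by taking cube roots of $x^2$ or cubes of $x^1$. The determinant is thus nonzero for general $x^3$.

For a simply branched cover, the local description in the proof of Proposition~\ref{prop:cusp} shows that $E_V\otimes E_{V\otimes\mathrm{sign}}\to E_{\mathrm{sign}}=\cO(-15)$ is a perfect pairing. This gives the statement for $(2,2,2)$.
\end{proof}

\section{Resolvent bundles of curves on K3 surfaces}

\subsection{The universal zero scheme}
Let $(S,H)$ be a K3 surface of genus $g=2k-2$ with $\Pic(S)=\mathbb ZH$. We use the following facts from~\cite{Laz} and~\cite[Section 2]{Voi}. There is a globally generated bundle $\cF$ of rank $2$ on $S$ with $c_1=H$, $c_2=k$, and $h^0=k+1$, all of whose nonzero sections have finite zero schemes. Every cover of degree $k$ by a smooth curve in $|H|$ arises from a pencil of sections of $\cF$, whose zero schemes are the fibers of the cover.

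Let $\PP^k$ be the projective space of sections, and $Z\subset S\times\PP^k$ the universal zero scheme. Then $Z$ is smooth, and $Z\to\PP^k$ is finite and flat of degree $k$. Over the open set where the fibers are curvilinear, it has a resolvent bundle $\cE$ of type $\mu$. The bundles in Theorem~\ref{thm:A} are restrictions of $\cE$ to lines in this open set.

\begin{lemma}\label{lem:codim}
Outside a subset of $\PP^k$ of codimension at least $3$, the fibers of $Z$ are curvilinear and have at least $k-2$ distinct points.
\end{lemma}

\begin{proof}
The morphism $\PP^k\to\operatorname{Sym}^kS$ is nonconstant, hence finite. By Mumford's theorem~\cite{Mum}, a family of rationally equivalent cycles $\sum_{i=1}^jm_ip_i$ gives a subvariety of $S^j$ that is isotropic for the symplectic form $\sum m_i\operatorname{pr}_i^*\omega_S$. The locus of fibers with $j$ points therefore has dimension at most $j$. If $j\geq k-2$, each local ring of the fiber is a complete intersection of length at most $3$, and so is curvilinear.
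\end{proof}

\begin{lemma}\label{lem:hilb}
On a general plane $\Pi\subset\PP^k$, the bundles $\cE|_\Pi$ and $\cD_\mu(-c)$ have the same Hilbert polynomial.
\end{lemma}

\begin{proof}
Let $X\to\Pi$ be the restriction of $Z$. Let $P\to\PP^1$ be the blowup of $\Pi$ at a general point, with its ruling, and let $\cC=X\times_\Pi P$. By Bertini's theorem and Lemma~\ref{lem:codim}, the assumptions of Section~\ref{Sec:Chern} hold. If $\ell$ is the class of a line and $F$ that of a ruling, then $h=\ell-\frac12F$ and $B=b\ell$, so $\xi=b/2$. Since $\cC$ is the blowup of $X$ at $k$ points,
\[
\lambda=\chi(\cO_X)+g-1,\qquad\kappa=K_X^2-k+8(g-1).
\]
The surface $X$ is birational to $S$, and is the zero locus of a section of $\cF\boxtimes\cO(1)$ on $S\times\Pi$. By adjunction, $K_X=H-\ell$ and $K_X^2=k-(2g-2)$. Thus
\[
(\lambda,\delta,\xi)=(2k-1,\ 12k+6,\ 3k-3).
\]
Now apply the same construction to the universal divisor over $|\cO_{\PP^1}(k)|$. In this case $g=0$ and $X$ is a $\PP^1$-bundle over $\PP^1$, so $(\lambda,\delta,\xi)=(0,k,k-1)$.

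In both cases, the bracket in Corollary~\ref{cor:rect} equals $-(k-2)(k-3)$. By Lemma~\ref{lem:zero}, the quantity $c_1^2/2n-\ch_2$ is therefore the same for $\cE|_\Pi$ and $\cD_\mu$, and it is unchanged by twisting. The slopes of the two bundles are $-3c/2$ and $-c/2$. Hence $\cE|_\Pi$ and $\cD_\mu(-c)$ have the same Chern character.
\end{proof}

\begin{lemma}\label{lem:limit}
If $(S,H)$ is very general and $\ell\subset\PP^k$ is a general line, then
\[
h^0(\ell,\cE(d))\leq h^0(\ell,\cD_\mu(d-c))\qquad\text{for all }d .
\]
\end{lemma}

\begin{proof}
Let $f_Y:Y\to\PP^1$ be as in Proposition~\ref{prop:cusp}. Over the smooth versal deformation space of $Y$, consider the scheme of pencils of degree $k$. As a determinantal locus with Brill--Noether number $0$, each of its components has dimension at least that of the base. The pencil $f_Y$ is isolated in its fiber, since $\PP^1$ has only finitely many pencils of degree $k$ with given ramification divisor~\cite{EH}. It follows that every smooth curve near $Y$ carries a pencil near $f_Y$. By Proposition~\ref{prop:cusp} and semicontinuity, the resolvent bundle of this pencil satisfies the stated inequalities.

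Next, take an elliptic K3 surface $S_0$ with a section $\Sigma$, whose fibers $F_1,\ldots,F_g$ over the $g$ cusps of $Y$ are smooth. The class $H_0$ of the curve $\Sigma+\sum F_i$ is primitive, big, and nef, with square $2g-2$ and no higher cohomology. This curve therefore extends over every deformation of $(S_0,H_0)$. Replacing elliptic tails by cusps can be done in families~\cite{HH}, and it turns the curve into $Y$.

Hence a nonempty Euclidean open set of polarized K3 surfaces contain a smooth curve with a pencil satisfying the inequalities. This condition is constructible, so it holds for very general $(S,H)$. The pencil corresponds to a line in $\PP^k$, and semicontinuity gives the result for a general line.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose a general line $\ell$ in a general plane $\Pi$. The restriction sequences and Lemma~\ref{lem:limit} give
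\[
h^0(\Pi,\cE(d))\leq\sum_{e\leq d}h^0(\ell,\cE(e))\leq\sum_{e\leq d}h^0(\ell,\cD_\mu(e-c))=h^0(\Pi,\cD_\mu(d-c)).
\]
By Lemma~\ref{lem:hilb}, the outer terms agree for $d\gg0$. Thus $H^0(\Pi,\cE(e))\to H^0(\ell,\cE(e))$ is surjective for every $e$, and $\cE|_\ell\cong\cD_\mu(-c)$. The maps $H^1(\Pi,\cE(e-1))\to H^1(\Pi,\cE(e))$ are then all injective, so these groups vanish. By Horrocks' criterion, $\cE|_\Pi\cong\cD_\mu(-c)$.

Extend $\cE$ to a reflexive sheaf on $\PP^k$. Its restrictions to general linear subspaces are reflexive. By a theorem of Abe and Yoshinaga~\cite{AY}, a reflexive sheaf on $\PP^m$, $m\geq3$, is a sum of line bundles if its restriction to some hyperplane is. Ascending a general flag, we obtain $\cE\cong\cD_\mu(-c)$ on $\PP^k$. Restricting to the line of $f$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\mu$ be $(3,3)$ or $(2,2,2)$. Let $\cH$ be the stack of covers of degree $6$ from smooth curves of genus $10$ to smooth curves of genus $0$. It is smooth and irreducible, and $\sigma:\cH\to\cM_{10}$ is generically finite.

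The bundle $E_\mu$ has integer slope $-m$, with $m=6$ or $9$. The locus where it differs from $\cO(-m)^{\oplus5}$ is the zero set of the canonical section $\vartheta$ of $(\det Rp_*E_\mu(m-1))^{-1}$. This line bundle does not depend on the local choice of $\cO(1)$, because the Euler characteristic is zero. By Grothendieck--Riemann--Roch, its class is $\Theta_\mu$.

The branch morphism is quasi-finite. So outside codimension $2$, the branch divisor has at least $29$ distinct points and no automorphisms. There $\cH$ is a variety and the assumptions of Section~\ref{Sec:Chern} hold. In Corollary~\ref{cor:rect} we have $n=5$ and $cc'=24$, and the coefficient of $\xi$ vanishes. Since $\delta=0$ for smooth curves,
\[
\Theta_\mu=7\lambda\quad\text{in }\Pic(\cH)_\QQ .
\]
Cukierman and Ulmer showed that $\cK$ is an irreducible divisor of class $7\lambda$~\cite{CU}. Let $s_\cK$ be its defining section. For a suitable $e>0$, the ratio $\varphi=\vartheta^e/\sigma^*s_\cK^e$ is a rational function on $\cH$.

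Let $U\subset\cM_{10}$ be the open set of curves of gonality $6$ with no automorphisms and finitely many pencils of degree $6$. Its complement has codimension at least $2$, and $\sigma$ is finite over $U$. Every component of $\sigma^{-1}(\cK\cap U)$ dominates $\cK$, so $\vartheta$ vanishes on it by Theorem~\ref{thm:A}. A general curve in $\cK$ is Petri general~\cite{Laz}, so $\sigma$ is \'etale over it and $\sigma^*\cK$ is reduced over $U$. Hence $\varphi$ is regular on $\sigma^{-1}(U)$.

It follows that $\varphi$ is integral over $\cO(U)=\cO(\cM_{10})=\CC$, so it is constant. By Proposition~\ref{prop:example}, it is nonzero. The zero set of $\vartheta$ on all of $\cH$ is therefore $\sigma^{-1}(\cK)$.
\end{proof}

\end{document}
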